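# Pop on the Tamari lattice shortens every arc by one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw an element of the Tamari lattice as a noncrossing partition. We show that the pop-stack-sorting operator then shortens every arc by one. Hong's two theorems, the generating function for the $t$-Pop-sortable elements and the refined Motzkin count of the image, follow in one paragraph each. Everything is proved from the definition of the lattice.

## 1. Introduction

A *Dyck path* of size $n$ is a well-formed parenthesis word with $n$ opening letters $N$ and $n$ closing letters $E$. There are $C_n=\frac1{n+1}\binom{2n}{n}$ of them. A Dyck path is *primitive* if its first and last letters are partners. The Tamari lattice $\mathrm{Tam}_n$ consists of the Dyck paths of size $n$, with cover relations

$$XEDY\lessdot XDEY\qquad(D\text{ a primitive Dyck path}).$$

Its least element is $\hat0=(NE)^n$. Defant [6] defined

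$$\mathsf{Pop}(P)=\bigwedge\bigl(\{P\}\cup\{Q:Q\lessdot P\}\bigr),$$

and called $P$ *$t$-Pop-sortable* if $\mathsf{Pop}^t(P)=\hat0$. Let $h_t(n)$ be the number of such $P$ in $\mathrm{Tam}_n$. Write $u(P)$ for the number of elements covering $P$.

Hong [8] proved the following two theorems. The first settles the Tamari case of a conjecture of Defant [6], and the second a conjecture of Defant and Williams [7].

**Theorem A.** For every $t\ge1$,
$$\sum_{n\ge1}h_t(n)z^n=\frac{z}{1-2z-\sum_{j=2}^tC_{j-1}z^j}.$$

**Theorem B.** For every $n\ge0$,
$$\sum_{P\in\mathsf{Pop}(\mathrm{Tam}_{n+1})}q^{u(P)}=\sum_{k=0}^n\frac1{k+1}\binom{2k}{k}\binom n{2k}q^{n-k}.$$
In particular, $|\mathsf{Pop}(\mathrm{Tam}_{n+1})|$ is the Motzkin number $M_n$.

### Previous proofs

Hong's proof of Theorem A is the only earlier one I know. It starts from the $\nu$-bracket vectors of Ceballos, Padrol and Sarmiento [4] and Defant's formula for $\mathsf{Pop}$ on them. Five lemmas then track sortability through a decomposition into irreducible vectors and a deletion map, leading to two functional equations.

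Hong's proof of Theorem B uses a different model, the 312-avoiding permutations. It needs the sylvester congruence, Defant's theorem on $\mathsf{Pop}$ and lattice congruences, an induction with several cases, and a known count of permutations by descents and peaks.

Two later papers treat the image in greater generality. Barnard, Defant and Hanson [3] characterize it for all Cambrian lattices, using representation theory. Ajran and Defant [1] characterize it for ornamentation lattices. They also count $\mathsf{Pop}^t(\mathrm{Tam}_n)$ for all $t$, which recovers the case $q=1$ of Theorem B.

### What is new

An *arc* is a pair $(i,j)$ with $i<j$, and its *length* is $j-i$. A *diagram* on $[n]=\{1,\dots,n\}$ is a set of arcs in which any two, suitably named $(i,j)$ and $(k,l)$, are

$$\textit{side by side: } i<j\le k<l,\qquad\text{or}\qquad\textit{nested: } i<k<l<j.$$

Diagrams are the usual drawings of noncrossing partitions. Given a Dyck path $P$, number its opening letters $N_1,\dots,N_n$ from left to right, and let $E_i$ be the partner of $N_i$. Put

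$$A(P)=\{(i,j): E_j\text{ is immediately followed by }E_i\text{ in }P\}.$$

This is a classical bijection from Dyck paths to diagrams, reproved in Section 2. The new result is the following rule.

**Shortening Theorem.** For every Dyck path $P$,
$$A(\mathsf{Pop}(P))=\{(i,j-1):(i,j)\in A(P),\ j-i\ge2\}.$$

For example, the orbit of $N_1N_2N_3E_3N_4E_4E_2N_5N_6E_6E_5E_1$ is

$$\{(1,5),(2,4),(5,6)\}\to\{(1,4),(2,3)\}\to\{(1,3)\}\to\{(1,2)\}\to\varnothing .$$

So the sorting time is the length of the longest arc, and the image consists of noncrossing partial matchings. This one rule replaces both of Hong's arguments. No recursion for sortability, functional equation, or lattice congruence is needed.

The ingredients have earlier sources.

- Bracket vectors and Lemma 2 are due to Huang and Tamari [9].
- The correspondence between arcs and lower covers is standard; see [2].
- Formula (4) is a form of Defant's formula [6]; see also [1].
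- Shortening arcs is the reduction map of Chen, Deng and Du [5], who used it to turn noncrossing partitions into matchings.
- Hong [8] observed a special case of the dynamics: the first entry of an irreducible vector drops by one at each $\mathsf{Pop}$ after the first.

To my knowledge, the identification of $\mathsf{Pop}$ with the reduction map is new, as are the resulting proofs. None of the results just listed is assumed below.

## 2. The classical dictionary

A *bracket vector* is a map $r:[n]\to[n]$ such that

$$r(i)\ge i,\qquad\text{and}\qquad r(k)\le r(i)\ \text{ whenever } i\le k\le r(i).\tag{1}$$

The *vector of a path* $P$ is defined by letting $r(i)$ be the number of letters $N$ before $E_i$.

**Lemma 1.** The maps $P\mapsto r$ and $P\mapsto A(P)$ are bijections from $\mathrm{Tam}_n$ to the bracket vectors and to the diagrams on $[n]$, respectively. They are related as follows:

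$$r(i)\text{ is the last point reached by following arcs to the right from }i.\tag{2}$$

*Proof. Paths and vectors.* The pair $N_i\cdots E_i$ encloses exactly the pairs numbered $i+1,\dots,r(i)$, which gives (1). To recover $P$ from $r$, write $N_1\cdots N_n$ and insert after each $N_m$ the letters $E_i$ with $r(i)=m$, in decreasing order of $i$.

Applied to any bracket vector $r$, this recipe puts $E_i$ after $N_i$. By (1), it also puts $E_k$ before $E_i$ whenever $N_k$ lies between $N_i$ and $E_i$. So it produces a Dyck path with vector $r$.

*Vectors and diagrams.* By the recipe, the arcs of $A(P)$ join consecutive elements of the level sets of $r$. By (1) we have $r(r(i))=r(i)$, so the largest element of the level set containing $i$ is $r(i)$. This proves (2).

If $(i,j)$ is an arc and $i<k<j$, then $r(k)<j$. Otherwise (1) would give $r(j)\le r(k)\le r(i)=r(j)$, putting $k$ in the same level set. So an arc that starts strictly under $(i,j)$ also ends strictly under it. At most one arc starts at each point, so $A(P)$ is a diagram.

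Conversely, take any diagram and define $r$ by (2). The arcs split $[n]$ into disjoint chains, which are the level sets of $r$. A point $k$ with $i\le k\le r(i)$ lies either on the chain of $i$ or strictly under one of that chain's arcs. In the second case, following arcs from $k$ stays under that arc. In both cases $r(k)\le r(i)$. So $r$ is a bracket vector with the given diagram. ∎

From now on we identify a path with its vector.

A factor $DE$ of a path, with $D$ primitive, has the form $N_j\cdots E_jE_i$. Such factors therefore correspond to the arcs $(i,j)$. Replacing $DE$ by $ED$ moves $E_i$ to just before $N_j$ and preserves all partners. Hence:

$$\text{the elements covered by }r\text{ are obtained by choosing an arc }(i,j)\text{ and lowering }r(i)\text{ to }j-1.\tag{3}$$

**Lemma 2.** The Tamari order is the componentwise order on bracket vectors.

*Proof.* By (3), going down in $\mathrm{Tam}_n$ only lowers entries. Conversely, suppose $s\le r$ componentwise and $s\ne r$. Take the largest $i$ with $s(i)<r(i)$. Then $r(i)>i$, so $r$ has an arc $(i,j)$, and

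$$s(j)=r(j)=r(i)>s(i).$$

By (1) for $s$, this forces $s(i)\le j-1$. So $s$ is componentwise at most the lower cover of $r$ given by $(i,j)$. Repeating this step, we descend from $r$ to $s$ by covers. ∎

## 3. Proof of the Shortening Theorem

Let $P$ have vector $r$ and diagram $A$. By (2) and (3), the componentwise minimum of $r$ and all the elements it covers is

$$p(i)=\begin{cases}j-1&\text{if }(i,j)\in A,\\ i&\text{if no arc of }A\text{ starts at }i.\end{cases}\tag{4}$$

Let $A^-=\{(i,j-1):(i,j)\in A,\ j-i\ge2\}$. Among the surviving arcs, nested arcs stay nested. Side-by-side arcs become strictly separated, since $j\le k$ gives $j-1<k$. So $A^-$ is a *matching*, meaning a diagram in which no two arcs share an endpoint.

Following arcs of $A^-$ from $i$ therefore takes at most one step, and it ends at $p(i)$. By Lemma 1, $p$ is the bracket vector with diagram $A^-$. By Lemma 2, $p$ is then the meet of $r$ and the elements it covers, which is $\mathsf{Pop}(P)$. ∎

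## 4. Proofs of Hong's theorems

**Proof of Theorem A.** The diagram of $\hat0$ is empty. By the Shortening Theorem, a path is $t$-Pop-sortable exactly when all its arcs have length at most $t$.

The outermost arcs of a diagram lie side by side. So a diagram on $[n]$ is uniquely a sequence of pieces, glued end to end, whose lengths sum to $n-1$. There are two kinds of piece:

- an empty gap between two neighbouring points, which has length $1$;
- an arc of length $j$, with any of the $C_{j-1}$ diagrams on the $j-1$ points strictly under it.

Inner arcs are shorter than the arc above them, so sortability only requires $j\le t$ in each piece of the second kind. Therefore

$$\sum_{n\ge1}h_t(n)z^n=\frac{z}{1-z-\sum_{j=1}^tC_{j-1}z^j}.$$

Since $C_0=1$, this is the stated formula. ∎

**Proof of Theorem B.** As shown in Section 3, shortening a diagram on $[n+1]$ gives a matching, and this matching does not use the point $n+1$. Conversely, take a matching on $[n]$ and replace each arc $(i,j)$ by $(i,j+1)$. Nested arcs stay nested, and $j<k$ gives $j+1\le k$. The result is a diagram on $[n+1]$ that shortens to the given matching. So $\mathsf{Pop}(\mathrm{Tam}_{n+1})$ corresponds exactly to the matchings on $[n]$.

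There are $\binom n{2k}C_k$ such matchings with $k$ arcs: choose the $2k$ endpoints and pair them like parentheses.

The elements covering a path $P$ correspond to its factors $EN$, since each $N$ begins exactly one primitive factor. If $P\in\mathrm{Tam}_{n+1}$, then exactly $n$ of its letters $E$ are followed by another letter. If $P$ has $k$ arcs, then exactly $k$ of these are followed by $E$, by the definition of $A(P)$. Hence $u(P)=n-k$, which proves the formula. At $q=1$ it gives $\sum_k\binom n{2k}C_k=M_n$. ∎

## 5. Two further consequences

The same rule gives short proofs of two other known results.

**Longest orbits (Defant [6]).** Let $n\ge2$. No arc on $[n]$ is longer than $n-1$, so $n-1$ applications of $\mathsf{Pop}$ sort every element of $\mathrm{Tam}_n$. All $n-1$ are needed exactly when the diagram contains $(1,n)$, and there are $C_{n-2}$ such diagrams.

**Iterated images (Ajran and Defant [1, Theorem 1.3]).** Fix $t\ge0$. The element $\mathsf{Pop}^t(P)$ determines, and is determined by, the arcs of $P$ longer than $t$. So $f_n=|\mathsf{Pop}^t(\mathrm{Tam}_n)|$ counts the diagrams on $[n]$ whose arcs are all longer than $t$.

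Put $f_0=1$, $F=\sum_{n\ge0}f_nz^n$ and $S=1+z+\dots+z^t$. Since $f_n=1$ for $n\le t$, the decomposition used for Theorem A gives

$$F-1=\frac{z}{1-z-\sum_{j>t}f_{j-1}z^j}=\frac{z}{S-z-zF}.$$

Thus $zF^2-SF+S=0$, and we obtain their formula

$$F=\frac{S-\sqrt{S^2-4zS}}{2z}.$$
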